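\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\ct}{^\complement}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Gt}{\widetilde G_\Psi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape Infinite Matroids and a Colouring Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bowler and Carmesin that the $\Psi$-trees of a locally finite graph are the bases of a matroid precisely when certain games are determined, and hence whenever the set $\Psi$ of ends is Borel.

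The proof uses a game in which one player colours vertices red or blue, one at a time. It needs no trees of matroids, and it constructs the matroids for all countable graphs at once.
\end{abstract}

\section{Introduction}

A locally finite graph $G$ carries two familiar infinite matroids. The circuits of one are the finite cycles of $G$, and those of the other are the edge sets of the circles in the end-compactification $|G|$. In their study of planar duality, Diestel and Pott \cite{DP} interpolated between the two. For a set $\Psi$ of ends, a \emph{$\Psi$-circuit} is the edge set of a circle all of whose ends lie in $\Psi$, and a \emph{$\Psi$-tree} is a maximal edge set including no $\Psi$-circuit. Their work raised the following question.

\begin{que}
When are the $\Psi$-trees of $G$ the bases of a matroid?
\end{que}

Bowler and Carmesin \cite{BC1} found that the answer is governed by the determinacy of games. There is a game for each edge $e$ and each set $P$ of other edges. An infinite play heads towards an end of $G$, and the first player wins if that end is in $\Psi$. Our aim is a simpler proof of their theorem, which we state using the \emph{colouring games} defined in Section~\ref{sec:game}.

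\begin{thm}\label{main}
For a locally finite graph $G$ and a set $\Psi$ of its ends, the following are equivalent.
\begin{enumerate}
\item The $\Psi$-trees are the bases of a matroid.
\item There is a matroid whose circuits are the $\Psi$-circuits and whose cocircuits are the $\Psi\ct$-bonds.
\item All the colouring games $\Gcal_\Psi(e,P)$ are determined.
\end{enumerate}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold for every countable graph.
\end{thm}

Nothing depends on our choice of games: we check at the end that the theorem also holds with the circuit games of \cite{BC1} in (3). Martin's theorem on Borel determinacy gives the main application.

\begin{cor}\label{borel}
If $\Psi$ is a Borel set of ends of a countable graph, then the $\Psi$-trees are the bases of a matroid.
\end{cor}

The proof in \cite{BC1} turns $G$ into a tree of finite represented matroids, translates circles and bonds into vectors and covectors of that tree, and compares two dual games by linear algebra. Countable graphs then need two further reductions. The simplest earlier proof we know is that of Bowler and Carmesin in \cite[Section~3]{BC2}, for Borel sets in locally finite graphs. It uses only one game, but this is still played in the torsos of a tree-decomposition of a subdivision of $G$, and the translation between those torsos and $G$ is imported from \cite{BC1}. Carmesin's extension to undominated ends of arbitrary graphs \cite{Car} also rests on trees of matroids.

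In those games a player builds a circuit, so local pieces have to be recorded with dummy edges and glued together. We let a player build a cut instead. Colin colours a single vertex in each move, and Sarah chooses the component in which play continues. A winning strategy for Colin can then simply be read as a colouring of $G$, whose cut is the one we want. On the other hand, Colin never has more than two options. So a winning strategy for Sarah visits only a compact part of the graph and its ends, even if degrees are infinite, and there classical topology supplies an arc. Thus we need no torsos, no linear algebra and no reduction to locally finite graphs.

Several ingredients are borrowed. The plan of deciding the orthogonality axiom (O2) by a game comes from \cite{BC1}, as do the names of the players, and Section~\ref{sec:orth} is a condensed form of an argument given there. The Infinity Lemma is applied to winning strategies in both \cite{BC1} and \cite{BC2}; in the latter it is used to confine Colin's strategy to a closed set of ends. What is new is the colouring game and its analysis. We also prove the implication $(1)\Rightarrow(2)$, since the arguments of \cite{BC1} work with (2) throughout. We do not treat their results on general trees of matroids.

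The paper is arranged as follows. Sections~\ref{sec:prelims} and~\ref{sec:psi} contain the definitions and the topology we need. Section~\ref{sec:orth} reduces the existence of the matroid to (O2). In Section~\ref{sec:game} we derive (O2) from determinacy and obtain Corollary~\ref{borel}. The converse is proved in Section~\ref{sec:converse}, and Section~\ref{sec:original} deals with the original circuit games.

\section{Preliminaries}\label{sec:prelims}

We follow \cite{Diestel} for graphs, and for K\"onig's Infinity Lemma. Throughout, $G=(V,E)$ is a countable connected simple graph; a disconnected graph can be treated one component at a time.

A \emph{matroid} on a set $E$ is given by a family of \emph{independent} subsets with the following properties \cite{axioms}.
\begin{itemize}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] If $I$ and $B$ are independent, and $B$ is maximal but $I$ is not, then $I+f$ is independent for some $f\in B\sm I$.
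\item[(IM)] Every independent subset of a set $X\se E$ extends to a maximal independent subset of $X$.
\end{itemize}
Its \emph{bases} are the maximal independent sets, its \emph{circuits} are the minimal dependent sets, and its \emph{cocircuits} are the minimal sets meeting every base.

In all our games two players move alternately, with countably many options at each move, and a player who cannot move loses. A game is \emph{determined} if one of the players has a winning strategy.

\begin{thm}[Martin \cite{Martin}]\label{martin}
If the infinite plays won by the first player form a Borel set in the product topology, then the game is determined.
\end{thm}

We use four textbook facts from topology. A path between distinct points of a Hausdorff space includes an arc between them. A compact Hausdorff space that is a continuous image of a second countable space is metrisable \cite[3.1.19 and 4.2.8]{Engelking}. Points in different components of a compact Hausdorff space are separated by a clopen set \cite[6.1.23]{Engelking}. Finally, a compact, connected and locally connected metrisable space is arc-connected \cite[8.23]{Nadler}.

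The next lemma is classical too. See \cite{DK,TV} for versions concerning graphs with ends and graph-like spaces.

\begin{lem}\label{arc}
Let $Z$ be a compact metrisable space in which any two points can be separated by deleting finitely many others. Then any two distinct points are either joined by an arc or separated by a clopen set.
\end{lem}

\begin{proof}
By the last two facts, it suffices to show that each component $Y$ of $Z$ is locally connected. Work in $Y$, and let $U$ be an open neighbourhood of a point $p$. Each point outside $U$ lies in an open set which has finite boundary and whose closure avoids $p$. Finitely many of these cover $Y\sm U$, and the complement of their union is a closed neighbourhood $N\se U$ of $p$ with finite boundary. Unless $N=Y$, every nonempty relatively clopen subset of $N$ meets this boundary, since $Y$ is connected. So $N$ has finitely many components, and the one containing $p$ is a connected neighbourhood of $p$.
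\end{proof}

\section{$\Psi$-circuits and $\Psi$-bounded cuts}\label{sec:psi}

Let $\Omega(G)$ be the set of ends of $G$, and let $C$ be a component of $G-S$ for some finite $S\se V$. We write $N(C)$ for the set of neighbours of $C$ in $S$. An end \emph{lives in} $C$ if $C$ includes one of its rays. The set $\hat C$ consists of the vertices of $C$, the ends living in $C$, and the inner points of all edges incident with $C$. The space $|G|$ consists of the metric 1-complex of $G$ together with $\Omega(G)$. Its basic open sets are the sets $\hat C$ and the balls of radius at most $1$ about vertices, together with the open subintervals of edges. It is second countable. For $\Psi\se\Omega(G)$, let $|G|_\Psi$ be the subspace obtained by deleting $\Psi\ct=\Omega(G)\sm\Psi$.

The \emph{cut} of a colouring of $V$ with red and blue is the set of edges whose endvertices have different colours. It is \emph{$\Psi$-bounded} if its closure contains no end of $\Psi$. Equivalently, every $\omega\in\Psi$ lives in some $C$ such that $C\cup N(C)$ is monochromatic. In this case we give $\omega$ the colour of $C$ and speak of a \emph{$\Psi$-colouring}. A \emph{$\Psi\ct$-bond} is a minimal nonempty $\Psi$-bounded cut.

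The space $\Gt$ is obtained from $|G|_\Psi$ by identifying those points of $V\cup\Psi$ that no $\Psi$-colouring distinguishes.\footnote{This is the space used in \cite{BC1}, where two points are identified unless they are distinguished by two disjoint open sets covering $V\cup\Psi$. Indeed, two such sets define a $\Psi$-colouring, and the converse is shown by $(*)$.} We call the images of the points of $V\cup\Psi$ \emph{nodes}. If $G$ is locally finite, then finite cuts distinguish all these points, and so $\Gt=|G|_\Psi$.

Given a $\Psi$-colouring with cut $D$, give each inner point of an edge, apart from the midpoints of the edges in $D$, the colour of a nearest endvertex. Both colour classes are open in $|G|_\Psi$ and respect the identifications. Thus:
\begin{itemize}
\item[$(*)$] The complement in $\Gt$ of the set of midpoints of $D$ is the disjoint union of two open sets, one containing the red nodes and the other the blue nodes.
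\end{itemize}
It follows that $\Gt$ is Hausdorff and that its nodes form a totally disconnected set. In particular, every circle in $\Gt$ is the closure of the edges it includes.

A \emph{$\Psi$-circuit} is an edge set whose closure in $\Gt$ is a circle. No $\Psi$-circuit is a proper subset of another, as the same is true of circles. An edge set $F$ \emph{links} two points if they are joined by a path in $\Gt$, possibly constant, that contains no inner point of an edge outside $F$. Since paths include arcs, $F$ links the endvertices of an edge $f\notin F$ if and only if $F+f$ includes a $\Psi$-circuit through $f$.

\begin{lem}\label{O1}
Let $D$ be a $\Psi$-bounded cut. Every compact subset of $\Gt$ contains only finitely many midpoints of edges of $D$. For every $\Psi$-circuit $o$, the number $|o\cap D|$ is finite and different from $1$.
\end{lem}

\begin{proof}
The set of these midpoints is discrete, and it is closed by $(*)$. This gives both finiteness claims. If $o\cap D=\{f\}$, then deleting the midpoint of $f$ from the circle leaves a connected set that contains both endvertices of $f$ and no midpoint of $D$. This contradicts $(*)$.
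\end{proof}

So Lemma~\ref{arc} applies to every compact subspace of $\Gt$. Indeed, such a subspace is metrisable, any two of its nodes are separated by finitely many midpoints, and an inner point of an edge is separated from any other point by two points of that edge.

\section{From orthogonality to matroids}\label{sec:orth}

In this section we prove the following criterion, which is Theorem~1.4 of \cite{BC1} and extends Minty's axioms for finite matroids \cite{Minty}.

\begin{prop}\label{ortho}
Let $\Ccal$ and $\Dcal$ be families of nonempty subsets of a countable set $E$ with the following properties.
\begin{itemize}
\item[\rm(O1)] For all $o\in\Ccal$ and $D\in\Dcal$, the number $|o\cap D|$ is finite and different from~$1$.
\item[\rm(O2)] For all $e\in E$ and $P\se E-e$, either some $o\in\Ccal$ satisfies $e\in o\se P+e$, or some $D\in\Dcal$ contains $e$ and avoids $P$.
\end{itemize}
Then the minimal elements of $\Ccal$ and of $\Dcal$ are the circuits and the cocircuits of a matroid.
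\end{prop}

Note that the hypotheses are symmetric in $\Ccal$ and $\Dcal$. Call a set \emph{independent} if it includes no element of $\Ccal$, and \emph{coindependent} if it includes no element of $\Dcal$. Say that $P$ \emph{spans} $e$ if $P$ meets every $D\in\Dcal$ containing $e$. Clearly, if $P$ spans every element of $P'$ and $P'$ spans $e$, then $P$ spans $e$. By (O1) and (O2), $P$ spans an element $e\notin P$ if and only if $e\in o\se P+e$ for some $o\in\Ccal$.

\begin{lem}\label{extend}
If $X$ spans $e\notin X$, then every independent $I\se X$ extends to an independent subset of $X$ that spans $e$.
\end{lem}

\begin{proof}
Pick $o\in\Ccal$ with $e\in o\se X+e$, and consider the sets $F\se o-e$ such that $I\cup F$ spans $e$. One of them is $o-e$. They are closed under intersections of chains, since each $D\in\Dcal$ meets $o$ finitely. So by Zorn's Lemma there is a minimal such $F$. If $I\cup F$ included some $o'\in\Ccal$, we could pick $f\in o'\sm I$. Then $I\cup(F-f)$ would span $f$, and hence $e$, contrary to minimality.
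\end{proof}

\begin{lem}\label{base}
If $I$ is independent, $J$ is coindependent and $I\cap J=\varnothing$, then some maximal independent set includes $I$ and avoids $J$.
\end{lem}

\begin{proof}
We go through the elements $e$ of $E$ in turn, enlarging $I$ and $J$ while preserving the hypotheses. If $e$ is in neither set, we first add it to one of them. This is possible, as otherwise some $o\se I+e$ and some $D\se J+e$ would meet just in $e$. Now if $e\in J$, then $E\sm J$ spans $e$ because $J$ is coindependent, and we use Lemma~\ref{extend} to enlarge $I$ within $E\sm J$ so that it spans $e$. If $e\in I$, we enlarge $J$ in the symmetric way, so that $e\in D\se J+e$ for some $D\in\Dcal$.

In the limit, $I$ and $J$ partition $E$. Each element of $I$ is the only element of $I$ in some $D\in\Dcal$, so $I$ is independent by (O1). It is maximal because it spans each element of $J$.
\end{proof}

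\begin{proof}[Proof of Proposition~\ref{ortho}]
Axioms (I1) and (I2) are clear. For (I3), pick $e\notin I$ such that $I+e$ is independent. By (O2), some $D\in\Dcal$ contains $e$ and avoids $I$. Being maximal, $B$ spans $e$, so there is some $f\in B\cap D$. Then $I+f$ is independent by (O1). For (IM), apply Lemma~\ref{base} with $J=\varnothing$ on the ground set $X$, to the families $\{o\in\Ccal\mid o\se X\}$ and $\{D\cap X\mid D\in\Dcal\}\sm\{\varnothing\}$, which inherit (O1) and (O2).

So we have a matroid, and its circuits are the minimal elements of $\Ccal$. Every $D\in\Dcal$ meets every base, since bases span all elements, while every coindependent set avoids some base by Lemma~\ref{base}. Hence the cocircuits are the minimal elements of $\Dcal$.
\end{proof}

From now on, (O2) refers to the $\Psi$-circuits and the nonempty $\Psi$-bounded cuts of $G$. These always satisfy (O1), by Lemma~\ref{O1}.

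\section{Determinacy and (O2)}\label{sec:game}

Fix an edge $e=xy$, a set $P\se E-e$ and an enumeration of $V$. We take $G$ apart one vertex at a time, much as in the construction of a normal spanning tree. The \emph{regions of level $1$} are the components of $G-x-y$. The \emph{top} $t(C)$ of a region $C$ of level $n$ is its first vertex in the enumeration. The components of $C-t(C)$ are the \emph{children} of $C$, and they are regions of level $n+1$. A \emph{chain} is a sequence $C_1,C_2,\ldots$ of regions, starting at level $1$, in which each is a child of the one before. Note that $C_n$ is then a component of $G-\{x,y,t(C_1),\ldots,t(C_{n-1})\}$.

The tops increase along any chain. So each vertex other than $x$ and $y$ is the top of exactly one region, and infinite chains have empty intersection. Every edge other than $e$ joins $t(C)$ to $N(C)$ for some region $C$: among the regions whose top is an endvertex of the edge, take one of greatest level.

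Each end lives in one region of every level, and so defines an infinite chain. Conversely, given an infinite chain, join $t(C_n)$ to $t(C_{n+1})$ by a path in $C_n$ for every $n$. The union of these paths is infinite, connected and locally finite, so it includes a ray, and this ray has a tail in every $C_n$. Every finite vertex set is avoided by some $C_n$. Hence exactly one end lives in all the $C_n$, and the sets $\hat C_n$ form a neighbourhood basis of that end.

\begin{dfn}
The \emph{colouring game} $\Gcal_\Psi(e,P)$ is played by Sarah and Colin. At the start $x$ is red, $y$ is blue, and all other vertices are uncoloured. In round $n$:
\begin{itemize}
\item Sarah extends the chain $C_1,\ldots,C_{n-1}$ of her earlier moves by a region $C_n$ such that $N(C_n)$ contains vertices of both colours;
\item Colin then colours $t(C_n)$ red or blue, in such a way that no edge of $P$ joins a red vertex to a blue one.
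\end{itemize}
The \emph{end of} an infinite play is the end living in all the $C_n$. Sarah wins if it is in $\Psi$, and Colin wins otherwise.
\end{dfn}

The two alternatives in (O2) correspond to the two players.

\begin{lem}\label{colin}
Colin has a winning strategy if and only if some $\Psi$-bounded cut contains $e$ and avoids $P$.
\end{lem}

\begin{proof}
Given such a cut, Colin follows its colouring, with $x$ red. His moves are legal. The end of an infinite play cannot be in $\Psi$, since then $N(C_n)$ would be monochromatic for large $n$.

Conversely, fix a winning strategy for Colin. Call a region \emph{reached} if Sarah can choose it in a play according to this strategy. Her earlier moves must then be the ancestors of the region, so the strategy prescribes a unique colour for its top. We give the top this colour. Now let $C$ be a maximal unreached region. Its ancestors are reached, so $N(C)$ has been coloured, and it is monochromatic because Sarah cannot choose $C$. We give all of $C$ the colour of $N(C)$. With $x$ red and $y$ blue, this colours all of $V$.

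Each edge of $P$ joins $t(C)$ to $N(C)$ for some region $C$. If $C$ is reached, the edge is monochromatic because Colin's move was legal. If not, it is monochromatic because it is incident with a maximal unreached region. Finally, the regions in which an end $\omega\in\Psi$ lives cannot all be reached, as the strategy is winning. So $\omega$ lives in a maximal unreached region $C$, and $C\cup N(C)$ is monochromatic. Thus the cut of our colouring is as desired.
\end{proof}

\begin{lem}\label{sarah}
If Sarah has a winning strategy, then $P+e$ includes a $\Psi$-circuit through $e$.
\end{lem}

\begin{proof}
Fix a winning strategy $\sigma$. Let $W$ consist of $x$, $y$ and the tops of all regions chosen in plays according to $\sigma$. Let $K\se\Psi$ be the set of ends of the infinite plays according to $\sigma$. Let $Z\se|G|_\Psi$ consist of $W$, $K$ and the edges of $P$ with both endvertices in $W$.

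First we show that $Z$ is compact. Given a cover of $Z$ by open subsets of $|G|$, call a region $C$ \emph{small} if $\hat C$ is included in a member of the cover. Children of small regions are small, and every infinite play according to $\sigma$ contains a small region. Since Colin has at most two options at each move, $\sigma$ chooses only finitely many regions of each level. By the Infinity Lemma there is thus a level at which all the regions $C$ it chooses are small. These finitely many sets $\hat C$ cover all of $Z$ except for part of a finite subgraph of $Z$, which is compact. So there is a finite subcover.

Suppose that $P$ does not link $x$ to $y$. Applying Lemma~\ref{arc} to the image of $Z$ in $\Gt$, we get a continuous map $c\colon Z\to\{\text{red},\text{blue}\}$ which makes $x$ red and $y$ blue, and which agrees on points that are identified in $\Gt$. Let Colin follow $c$ against $\sigma$. His moves are legal, since $c$ is constant on each edge in $Z$. As $\sigma$ is winning, the play is infinite, with some chain $(C_n)$ and end $\omega\in K$.

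By symmetry we may assume that $c(\omega)$ is red. By continuity, all vertices of $W\cap C_m$ are red for some $m$. For each $n\geq m$, the set $N(C_n)\se C_m\cup N(C_m)$ contains a blue vertex of $W$, which must therefore be in the finite set $N(C_m)$. So some blue vertex $u$ lies in $N(C_n)$ for infinitely many $n$. But then every $\Psi$-colouring gives $u$ and $\omega$ the same colour. Hence they are identified in $\Gt$, although $c(u)\neq c(\omega)$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)\Rightarrow(1)$ in Theorem~\ref{main}, and of Corollary~\ref{borel}]
If all the colouring games are determined, then (O2) holds by Lemmas~\ref{colin} and~\ref{sarah}, and Proposition~\ref{ortho} gives (2). The bases of the matroid in (2) are the $\Psi$-trees by definition, which gives (1).

The map sending an infinite play to its end is continuous, because the sets $\hat C_n$ form a neighbourhood basis of that end. So if $\Psi$ is Borel, then all the games are determined by Theorem~\ref{martin}.
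\end{proof}

\section{From matroids back to determinacy}\label{sec:converse}

For the rest of the paper $G$ is locally finite. Then Lemma~\ref{sarah} has a converse.

\begin{lem}\label{sarah2}
If $P+e$ includes a $\Psi$-circuit $o$ through $e$, then Sarah has a winning strategy in $\Gcal_\Psi(e,P)$.
\end{lem}

\begin{proof}
The ends on the circle of $o$ form a closed set $K\se\Psi$, so $\Gcal_K(e,P)$ is determined. Since $o$ is a $K$-circuit, Colin has no winning strategy in that game, by Lemmas~\ref{O1} and~\ref{colin}. So Sarah has one, and it also wins $\Gcal_\Psi(e,P)$.
\end{proof}

Next we need fundamental cuts. Note that an edge set is a $\Psi$-tree if and only if it includes no $\Psi$-circuit and links any two vertices. The last part of the following proof is a case of the fact, due to Diestel and Pott \cite{DP}, that arc-components of standard subspaces are closed.

\begin{lem}\label{fund}
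For each edge $g$ of a $\Psi$-tree $B$ there is a $\Psi$-bounded cut $D_g$ such that $D_g\cap B=\{g\}$ and $B-g+f$ is a $\Psi$-tree for every $f\in D_g$.
\end{lem}

\begin{proof}
Let $g=xy$. The set $B-g$ links each vertex to exactly one of $x$ and $y$. Let $X$ and $Y$ be the two resulting classes, and let $D_g$ be the cut between them. Then $D_g\cap B=\{g\}$. For $f\in D_g$, the set $B-g+f$ links any two vertices. It includes no $\Psi$-circuit, since $B-g$ does not link the endvertices of $f$.

Suppose that some $\omega\in\Psi$ is in the closure of $D_g$. For $n\geq1$, delete the vertices at distance at most $n$ from $x$, and let $C_n$ be the component in which $\omega$ lives. Then $N(C_n)$ is the boundary of $\hat C_n$, and $N(C_{n+1})\se C_n$. Each vertex of $X$ in $C_n\cup N(C_n)$ is linked by $B-g$, within the closure of $\hat C_n$, to a vertex of $X\cap N(C_n)$: follow an arc towards $x$ until it first meets $N(C_n)$. In particular, the finite sets $X\cap N(C_n)$ are nonempty, as $D_g$ has an edge incident with $C_n$.

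The Infinity Lemma now gives vertices $v_n\in X\cap N(C_n)$ such that $B-g$ links $v_n$ to $v_{n+1}$ within the closure of $\hat C_n$. The linking paths converge to $\omega$, so by concatenating them we see that $B-g$ links $x$ to $\omega$. In the same way it links $y$ to $\omega$, and hence to $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem~\ref{main}]
Let the $\Psi$-trees be the bases of a matroid $M$. By Lemmas~\ref{colin} and~\ref{sarah2}, it suffices to prove (O2). Given $e$ and $P$, let $I$ be a maximal $M$-independent subset of $P$.

If $I+e$ is $M$-independent, extend it to a base $B$. Then $D_e$ avoids $P$, since for $f\in D_e\cap P$ the base $B-e+f$ would include $I+f$, contrary to the maximality of $I$.

Otherwise, extend $I$ to a base $B$. Then $e\notin B$, so $B+e$ includes a $\Psi$-circuit $o$ through $e$. For any $g\in o-e$ we have $g\in o\cap D_g\se\{e,g\}$, so $e\in D_g$ by Lemma~\ref{O1}. Hence $B-g+e$ is a base. It cannot include $I+e$, so $g\in I$. Thus $o\se P+e$.
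\end{proof}

\section{The original circuit games}\label{sec:original}

The proof of Theorem~\ref{main} is complete, and it shows that each of (1)--(3) is equivalent to (O2). It remains to explain why other games may be used in (3).

Fix $e$ and $P$. Consider any game $\Hcal$ between Sarah and Colin with finitely many options at each move, together with a continuous map assigning an end of $G$ to each infinite play. For $\Phi\se\Omega(G)$, let $\Hcal_\Phi$ be the version in which Sarah wins the infinite plays whose ends are in $\Phi$. Call $\Hcal$ \emph{sound} if for every $\Phi$:
\begin{itemize}
\item[(a)] Sarah can win $\Hcal_\Phi$ if $P+e$ includes a $\Phi$-circuit through $e$;
\item[(b)] Colin can win $\Hcal_\Phi$ if some $\Phi$-bounded cut contains $e$ and avoids $P$.
\end{itemize}

\begin{prop}\label{sound}
If $\Hcal$ is sound, then $\Hcal_\Psi$ is determined if and only if {\rm(O2)} holds for $\Psi$, $e$ and $P$.
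\end{prop}

\begin{proof}
The `if' direction is immediate. Conversely, the infinite plays according to a winning strategy form a compact set, so their ends form a closed set $K$. If the strategy is Sarah's, let $\Phi=K\se\Psi$. If it is Colin's, let $\Phi=K\ct\supseteq\Psi$. The same strategy wins $\Hcal_\Phi$, and (O2) holds for the Borel set $\Phi$ by Section~\ref{sec:game}. By soundness, (O2) yields a $\Phi$-circuit in the first case and a $\Phi$-bounded cut in the second. These are a $\Psi$-circuit and a $\Psi$-bounded cut respectively.
\end{proof}

The circuit games of \cite{BC1} start from a partition of $V$ into finite connected parts whose adjacency graph is a tree. Let $G'$ be obtained by subdividing each edge between different parts. The \emph{torso} of a part consists of the edges of $G'$ incident with it, together with, for each adjacent part, a complete graph of \emph{dummy edges} on the subdividing vertices between the two. Given $e$ and $P$ in $G'$, play starts in the torso containing $e$, which is taken as the root, with the \emph{challenge} $\{e\}$. Sarah plays a set of edges of the current torso which has all degrees even, meets the challenge oddly, and uses only dummy edges and edges of $P+e$. Colin moves to a child, and names as the new challenge a set of dummy edges shared with that child which meets her set oddly. The end of an infinite play is the end to which its parts converge.

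This game is sound for $G'$. For (a), the circuit crosses the finite cut between any two adjacent parts evenly, so we may fix a matching of dummy edges on the subdividing vertices it uses there. In each torso, Sarah plays the edges of the circuit together with these matchings. Her moves are legal because consecutive ones agree on their shared dummy edges. The end of an infinite play is in the closure of the circuit, and so in $\Phi$.

For (b), Colin takes the colouring of the cut, and always challenges with all the bichromatic dummy edges shared with the child he chooses. Sarah's set meets the bichromatic edges of the torso evenly and the current challenge oddly, so he has such a move. In an infinite play, all the sets of subdividing vertices that are passed contain both colours, so the end is not in $\Phi$.

Finally, (O2) holds for $G'$ if and only if it holds for $G$. Indeed, if $e$ is half of a subdivided edge and the other half is not in $P$, then the two halves form a cut as required. Every other instance for $G'$ is equivalent to the instance for $G$ given by the edge including $e$ and the set of edges lying wholly in $P$, and all instances for $G$ arise in this way. So Proposition~\ref{sound} gives the theorem in its original form.

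\begin{cor}
The $\Psi$-trees of a locally finite graph are the bases of a matroid if and only if all its circuit games are determined.\qed
\end{cor}

\end{document}
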